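\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{\quad\large Proposition}
\newtheorem{lemma}{\quad\large Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dd}{\,{\rm d}}
\begin{document}
\title{Bernoulli Sieve: Rate of Convergence and\\ Local Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The number of parts of the composition of $n$ produced by the Bernoulli sieve is asymptotically normal when the steps of the associated renewal process have finite positive variance. With no further assumption we prove a Berry--Esseen inequality and a local limit theorem. Given a third moment, the error of the normal approximation has the best possible order $(\log n)^{-1/2}$, however much mass the stick-breaking factor has near zero. If the steps lie in a shifted lattice, the local theorem acquires a periodic factor which the central limit theorem does not detect.

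\vskip0.5cm
{\bf 1.} The Bernoulli sieve \cite{G} is an elimination game for $n$ players. A probability $X_j$ is drawn for round $j$, and everyone still in the game leaves with this probability, independently of the others. The $X_j$'s are independent, with common distribution $\omega$ on $]0,1[$. The nonzero numbers of players leaving in successive rounds form a composition of $n$, and we study its number of parts $K_n$. Equivalently, $K_n$ counts the boxes occupied by $n$ balls when box $j$ is hit with probability $P_j=(1-X_1)\cdots(1-X_{j-1})X_j$.

Put $\xi_j=-\log(1-X_j)$ and $S_j=\xi_1+\cdots+\xi_j$, and omit the index for a generic copy. Let $\mu=\E\xi$, $\nu=\E\xi^2$ and $\sigma^2=\nu-\mu^2$. Our only standing assumption is
\begin{equation}\label{ass}
0<\sigma^2<\infty .
\end{equation}

Gnedin \cite{G} proved that $K_n$ is asymptotically normal, with mean $\mu^{-1}\log n$ and variance $\sigma^2\mu^{-3}\log n$, if in addition $\xi$ is nonlattice and $\E|\log X|<\infty$. Limit laws for infinite $\sigma^2$ were found in \cite{GINR}. Gnedin, Iksanov and Marynych \cite{GIM} removed the condition on $\log X$ by adding a second term to the centering; theirs is the result closest to ours. Functional limit theorems \cite{AIM} and a law of the iterated logarithm \cite{IJB} followed. For general recursions of the kind satisfied by $K_n$, there are results in Zolotarev and Wasserstein metrics under extra hypotheses \cite{NR,AM}.

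These works give neither a bound for the error in the distribution function nor the asymptotics of $\Prob(K_n=k)$. Both are classical in the Ewens case $\omega={\rm Beta}(1,\theta)$, where $K_n$ is a sum of independent indicators \cite{ABT}. For the number of renewals a Berry--Esseen bound is in \cite{Englund}. The local theorem of Hwang and Janson \cite{HJ} for nonrandom frequencies requires a growing variance. It cannot be used conditionally on $(P_j)$, since the conditional variance stays bounded in mean \cite{GIM}.

We shall approximate $K_n$ by the normal law with mean and variance
\[
A_n=\frac1\mu\sum_{j=1}^n\frac{W(j)}{j}\,,\qquad
V_n=\frac1{\mu^3}\sum_{j=1}^n\frac{\nu W(j)^2-\mu^2W(j)}{j}\,,
\]
where $W(j)=1-\E(1-X)^j$. Up to a bounded term, $A_n$ is the centering of \cite{GIM} and the mean of the stationary composition of \cite{G}. We have $V_n\sim\sigma^2\mu^{-3}\log n$, but the lower order terms of $V_n$ are needed for the optimal rate. Proposition 2 bounds the Kolmogorov distance by a multiple of $\Lambda(\log n)$, where
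\[
\Lambda(s)=\E\,[\xi^2\min(1,\xi/\sqrt s)],\qquad s\ge1 .
\]
Proposition 3 is the local limit theorem, for every $\omega$ satisfying (\ref{ass}). The case $\sigma^2=\infty$ is not considered.

The proofs rest on a Markov chain which makes one step per occupied box and has a useful monotonicity property. Local theorems for asymptotically homogeneous chains are studied in \cite{Korshunov}. Our chain has to be followed down to the region where it is not homogeneous, and we estimate it directly.

Throughout, $\Phi$ is the standard normal distribution function. The letters $c,C$ denote positive constants depending only on $\omega$ and, from Section 5 on, on a test function $f$. Note that $\Lambda(s)\downarrow0$, that $\Lambda(s)\ge c/\sqrt s$, and that $\Lambda(s)\le\sqrt r\,\Lambda(rs)$ for $r\ge1$.

\vskip0.5cm
{\bf 2.} As in \cite{GIM}, we pass to a Poisson number of balls and a perturbed random walk. Take standard exponential variables $\varepsilon_j$, independent of each other and of the $X_j$'s, and put $\eta_j=\log(\varepsilon_j/X_j)$. When the mean number of balls is $e^t$, we may declare box $j$ occupied if $\varepsilon_j\le e^tP_j$. The number of occupied boxes is then
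\[
K(t)=\#\{j\ge1:\ S_{j-1}+\eta_j\le t\},\qquad t\in{\mathbb R}.
\]
Let $G(x)=\Prob(\eta\le x)=1-\E\exp(-e^xX)$.

\begin{lemma}
The total variation distance between $K_n$ and $K(\log n)$ is $O(n^{-1/2}\log n)$.
\end{lemma}
{\it Proof.} Throw the balls one at a time. The probability $p_j=\E\sum_iP_i(1-P_i)^j$ that ball $j+1$ opens a new box decreases in $j$. Hence for $j\geq2$
\[
jp_j\le\E K_j\le\sum_{i\ge0}\min\big(1,j(\E e^{-\xi})^i\big)\le C\log j .
\]
For an independent Poisson$(n)$ variable $M$ we have $\Prob(K_M\ne K_n)\le\Prob(M<n/2)+p_{\lfloor n/2\rfloor}\E|M-n|$, which gives the bound. $\Box$

\vskip0.3cm
Fix $t\ge0$ and call box $j$ {\it marked} if $\eta_j\le(t-S_{j-1})^+$. As long as $S_{j-1}\le t$, marked means occupied. Let $Z_0=t$, and let $Z_i=t-S_j$ if $j$ is the $i$th marked box. Define
\[
\tau(x)=\min\{j\ge1:\eta_j\le(x-S_{j-1})^+\},\qquad \zeta(x)=S_{\tau(x)},\qquad\zeta^*=\zeta(0).
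\]
By the strong Markov property, $(Z_i)$ has the law of the chain
\[
Z_i=Z_{i-1}-\zeta_i(Z_{i-1}),
\]
where the $\zeta_i(\cdot)$ are independent copies of $\zeta(\cdot)$. The function $\zeta$ is nonincreasing, satisfies $\xi_1\le\zeta(x)\le\zeta^*$, and equals $\xi_1$ when $x^+\ge\eta_1$. In particular, {\it the map $x\mapsto x-\zeta(x)$ is increasing and never shortens distances}.

Put $\chi=\zeta^*/\mu$. Then
\begin{equation}\label{chi}
\E\,[\chi^2\min(1,\chi/\sqrt s)]\le C\Lambda(s),\qquad s\ge1 ,
\end{equation}
and so $\E\chi^2<\infty$. Indeed, $\tau=\tau(0)$ is geometric with success probability $G(0)>0$. The increasing function $L(x)=x^2\min(1,x/\sqrt s)$ satisfies $L(rx)\le r^3L(x)$ for $r\ge1$. Therefore
\[
\E L(\zeta^*)\le\E\,\Big[\tau^3\sum_{j\le\tau}L(\xi_j)\Big]\le\E L(\xi)\sum_{j\ge1}\Prob(\tau\ge j)\,\E(j+\tau)^3 .
\]

Let $N=N(t)=\max\{i:Z_i\ge0\}$, the number of occupied boxes with $S_j\le t$. Let $T=\min\{j:S_j>t\}$, and let $K'(\cdot)$ be the copy of $K(\cdot)$ built from the boxes after $T$. These boxes contribute $K'(t-S_T)\le K'(0)$ to $K(t)$. Thus
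\begin{equation}\label{sand}
N\le K(t)\le N+J ,
\end{equation}
where $J=1+K'(0)$ is independent of $N$, and $J-1$ is stochastically smaller than a Poisson$(1)$ variable.

\vskip0.5cm
{\bf 3.} Monotonicity yields a concentration bound, by the argument Erd\H os \cite{Erdos} used for the Littlewood--Offord problem. For a function $e$ on the line write
\[
\bar e(y)=\sup_{|y'-y|\le1}|e(y')|,\qquad\|e\|=\int\bar e(y)\dd y .
\]
This norm is equivalent to $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|e|$.

\begin{lemma}
For every starting point and all $i\ge0$,
\[
\E|e(Z_i)|\le\frac{C\|e\|}{\sqrt{i+1}}\,,\qquad\sum_{i\ge0}\E|e(Z_i)|\le C\|e\| .
\]
Moreover, $\inf_x{\rm Var}\,\zeta(x)>0$.
\end{lemma}
{\it Proof.} It is enough to treat indicators of intervals of a fixed length. The second bound holds because the steps dominate independent copies of $\xi$, so that the mean number of visits to an interval is bounded by the renewal function at its length.

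On $\{\eta_1\le0\}$ the function $\zeta$ is the constant $\xi_1$, and this event has positive probability given any value of $X_1$. As $\sigma>0$, there are $c_0,d,p>0$ such that the law of $\zeta(\cdot)$ is a mixture of three laws. With weight $p$ the function is a constant $\le c_0$, with weight $p$ it is a constant $\ge c_0+d$, and otherwise it has some residual law. This gives ${\rm Var}\,\zeta(x)\ge pd^2/4$.

Call a step free if it comes from one of the first two laws. Generate it by sampling a short and a long constant and choosing between them with a fair bit. The number $M$ of free steps among the first $i$ is binomial$(i,2p)$. Condition on everything except the $M$ bits. Switching one bit from short to long lowers the chain by at least $d$, and the later maps do not reduce this gap. Hence the bit strings for which $Z_i\in[x,x+d[$ form an antichain. By Sperner's theorem an antichain has at most $\binom{M}{\lfloor M/2\rfloor}\le2^M(M+1)^{-1/2}$ elements. Finally, $\E(M+1)^{-1/2}\le(2p(i+1))^{-1/2}$. $\Box$

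\vskip0.5cm
{\bf 4.} We next choose a scale on which the mean step is nearly $1$. The functions $a(x)=\E\zeta(x)$ and $a_2(x)=\E\zeta(x)^2$ are bounded and nonincreasing, and $a\ge\mu$. Put
\[
m(x)=\int_0^x\frac{\dd u}{a(u)}\,,\qquad Y_i=m(Z_i).
\]
Since $m$ is a bi-Lipschitz bijection of the line, Lemma 2 also holds for $(Y_i)$. For $y=m(x)$ define
\[
D(y)=m(x)-m(x-\zeta(x)),\qquad B(y)=\frac{\zeta(x)}{a(x)}\,,
\]
\[
\rho(y)=\E\,[B(y)-D(y)],\qquad g(y)=a(x)+a_2(x),\qquad s(y)={\rm Var}\,B(y).
\]
Thus $D(y)$ is the downward step of $(Y_i)$ from $y$, and $B(y)$ is its linearisation. We have
\[
0\le D(y)\le B(y)\le\chi,\qquad\E B(y)=1,
\]
and $B(y)\to\xi_1/\mu$ in $L^2$ as $y\to\infty$. The function $s=a_2/a^2-1$ has bounded variation, and it is bounded away from $0$ by Lemma 2. Because $\zeta$ is monotone, $\E|\zeta(x)^2-\zeta(x')^2|=|a_2(x)-a_2(x')|$, whence
\begin{equation}\label{BV}
\E|B(y)^2-B(y')^2|\le C|g(y)-g(y')| .
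\end{equation}
Furthermore,
\begin{equation}\label{rho}
\|\rho\|<\infty .
\end{equation}
To see this, note that $B(y)-D(y)\le\mu^{-2}\int_0^{\zeta^*}(a(x-u)-a(x))\dd u$. By telescoping, $\sum_{j\in\mathbb Z}(a(j-u)-a(j+1))\le(u+2)a(0)$, and it remains to use $\E\chi^2<\infty$.

Let $v(t)=\int_0^{m(t)}s(y)\dd y$.

\begin{lemma}
$m(\log n)=A_n+O(1)$ and $v(\log n)=V_n+O(1)$.
\end{lemma}
{\it Proof.} For $x\ge0$ we have $\zeta(x)=\xi_1+1_{\{\eta_1>x\}}\zeta'(x-\xi_1)$, with $\zeta'$ an independent copy of $\zeta$. Taking moments gives
\begin{align*}
G(x)a(x)-\mu&=\E\,[a(x-\xi)-a(x);\ \eta>x],\\
G(x)a_2(x)-\nu&=\E\,[a_2(x-\xi)-a_2(x)+2\xi a(x-\xi);\ \eta>x].
\end{align*}
The right sides are nonnegative. Their integrals over $x\ge0$ are at most $\mu a(0)$ and $\mu a_2(0)+2a(0)\E[\xi\eta^+]$. The last expectation is finite because $\xi|\log X|=|\log(1-X)\log X|$ is bounded. As $G\ge G(0)>0$ on $[0,\infty[$, it follows that
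\[
m(t)=\frac1\mu\int_0^tG\dd x+O(1),
\]
\[
v(t)=\int_0^t\Big(\frac{a_2}{a^3}-\frac1a\Big)\dd x=\int_0^t\Big(\frac{\nu G^2}{\mu^3}-\frac G\mu\Big)\dd x+O(1).
\]
From $0\le e^{-jx}-(1-x)^j\le jx^2e^{-jx}\le1/j$ we get $|G(\log j)-W(j)|\le1/j$. Since $G$ is monotone, $\int_0^{\log n}G^p\dd x=\sum_{j\le n}W(j)^p/j+O(1)$ for $p=1,2$. $\Box$

\vskip0.5cm
{\bf 5.} We now compare $(Y_i)$ with sums of independent variables, using Lindeberg's replacement method. Fix a target $b\ge0$. A chain which is $l$ steps away from reaching $b$ should be near $b+l$, so we freeze its step there. Let $B_l$ be independent variables distributed like $B(b+l)$, and put $R_l=B_1+\cdots+B_l$. For a function $\varphi$ write
\[
\varphi_l(y)=\E\varphi(y-b-R_l).
\]

Following Stone \cite{Stone}, we use test functions with compactly supported Fourier transform. Call a real function $f$ {\it admissible} if its Fourier transform is infinitely differentiable and vanishes outside an interval $[-\theta_0,\theta_0]$ such that $|\E e^{{\rm i}\theta\xi/\mu}|<1$ for $0<|\theta|\le\theta_0$. Such functions decrease rapidly. Since $\sigma>0$, all small $\theta_0$ qualify. Squaring a real function with a narrow smooth transform, and normalising, gives an admissible probability density.

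For admissible $f$ and $l\ge1$ put
\[
w_l(y)=1+\frac{|y-b-l|}{\sqrt l}\,,\qquad H_l(y)=\sum_{q=0}^2l^{q/2}\sup_{|u|\le2\sqrt l}|f_{l-1}^{(q)}(y+u)| .
\]

\begin{lemma}
Uniformly in $b\ge0$, $l\ge1$ and $y\in\mathbb R$,
\[
\int w_l^2H_l\le C,\qquad w_l(y)^2H_l(y)\le\frac C{\sqrt l}\,,\qquad\sum_{l\ge1}\frac{1}{\sqrt l\,w_l(y)^2}\le C .
\]
\end{lemma}
{\it Proof.} In the last sum, the terms with $|y-b-l|\ge l/2$ are at most $4l^{-3/2}$. For the other terms $l$ is comparable to $y-b$, and comparison with $\int(1+|u|)^{-2}\dd u$ bounds their sum.

On an interval $I$ we have $\sup_I|F|\le|I|^{-1}\int_I|F|+\int_I|F'|$, and $w_l$ changes by a factor of at most $3$ over distance $2\sqrt l$. So the first two bounds follow from
\begin{equation}\label{L1}
\int w_l^2\,|f_{l-1}^{(q)}|\le Cl^{-q/2},\qquad q=0,1,2,3 .
\end{equation}
This is clear for bounded $l$, so let $l$ be large.

Let $\beta_j$ be the characteristic function of $B_j-1$. Then $|\beta_j'(\theta)|\le C|\theta|$. With $B_j'$ an independent copy of $B_j$,
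\[
\theta^{-2}(1-|\beta_j(\theta)|^2)=\theta^{-2}\,\E\,[1-\cos\theta(B_j-B_j')].
\]
By $L^2$-convergence this tends, uniformly in $\theta$ and $b$, to the same expression for $\xi/\mu$. The limit is continuous and positive on $[-\theta_0,\theta_0]$. Hence $|\beta_j(\theta)|\le e^{-c\theta^2}$ on this interval for $j\ge j_0$, with $j_0$ independent of $b$.

Divide $B_1-1,\ldots,B_{l-1}-1$ into three groups of nearly equal size, and let $Q_1,Q_2,Q_3$ be the laws of the group sums. On $[-\theta_0,\theta_0]$ the characteristic function of $Q_i$ is bounded by $Ce^{-cl\theta^2}$, and its derivative by $Cl|\theta|e^{-cl\theta^2}$. Let $F(y)=y^jf^{(q)}(y)$ with $j\le2$. Its transform is supported by $[-\theta_0,\theta_0]$ and vanishes at $0$ to order at least $p=(q-j)^+$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\Big(\int|F*Q_i|\Big)^2\le\frac\pi{\sqrt l}\int(l+y^2)|F*Q_i|^2\dd y\le Cl^{-p}.
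\]

Now $f^{(q)}_{l-1}$ is the translate by $b+l-1$ of $f^{(q)}*Q_1*Q_2*Q_3$. The case $j=0$ shows that its $L^1$-norm is $O(l^{-q/2})$. The product of this convolution with $y^2$ is a fixed linear combination of the terms
\[
(y^{j}f^{(q)})*(y^{j_1}Q_1)*(y^{j_2}Q_2)*(y^{j_3}Q_3),\qquad j+j_1+j_2+j_3=2 .
\]
In each term some $j_i$ is zero. Convolve that $Q_i$ with the first factor, and use for the others that $y^{j_i}Q_i$ has total variation $O(l^{j_i/2})$. The $L^1$-norm of the term is then at most $Cl^{-(q-j)^+/2}l^{(2-j)/2}\le Cl^{1-q/2}$. This proves (\ref{L1}). $\Box$

\begin{proposition}
Let $f$ be admissible. The following hold for all $Y_0$, $b\ge0$ and $k\ge1$.

{\rm (a)} If $\varphi(y)=\int_{-\infty}^yf$, then $|\E\varphi(Y_k-b)-\varphi_k(Y_0)|\le C\Lambda(k)$.

{\rm (b)} $\sqrt k\,|\E f(Y_k-b)-f_k(Y_0)|\le C\Lambda(k)+\epsilon(b)$, where $\epsilon(b)$ does not depend on $k$ or $Y_0$ and tends to $0$ as $b\to\infty$.
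\end{proposition}
{\it Proof.} In case (a) put $\kappa=0$; in case (b) put $\kappa=1$ and $\varphi=f$. In both cases, for $|u|\le2\sqrt l$,
\[
|\varphi_{l-1}'(y+u)|\le l^{-\kappa/2}H_l(y),\qquad|\varphi_{l-1}''(y+u)|\le l^{-(1+\kappa)/2}H_l(y).
\]
By the Markov property,
\begin{equation}\label{tele}
\E\varphi(Y_k-b)-\varphi_k(Y_0)=\sum_{l=1}^k\E\,e_l(Y_{k-l}),
\end{equation}
where
\[
e_l(y)=\E\,[\varphi_{l-1}(y-D(y))-\varphi_{l-1}(y-B(b+l))].
\]
We build $D$ and $B$ from the same $\zeta(\cdot)$. Put $\delta_l=\E[\chi;\chi>\sqrt l]$.

We estimate $e_l(y')$ for $|y'-y|\le1$, writing $D=D(y')$, $B=B(y')$ and $\widetilde B=B(b+l)$. On $\{\chi>\sqrt l\}$ the difference under the expectation is at most $l^{-\kappa/2}\int_0^\chi H_l(y-u)\dd u$ in modulus. On $\{\chi\le\sqrt l\}$, replacing $D$ by $B$ costs at most $l^{-\kappa/2}H_l(y)(B-D)$. On the same event,
\[
|\varphi_{l-1}(y'-B)-\varphi_{l-1}(y'-\widetilde B)+\varphi_{l-1}'(y')(B-\widetilde B)|\le l^{-(1+\kappa)/2}H_l(y)\,|B^2-\widetilde B^2| .
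\]
Since $\E B=\E\widetilde B$, the linear term is small: $|\E[B-\widetilde B;\chi\le\sqrt l]|\le\delta_l$.

For the quadratic term we use (\ref{BV}). Let $\Gamma$ be the finite measure $-{\rm d}g$, and put $\gamma_l=l^{-1/2}\int w_l^{-2}\dd\Gamma$. By Lemma 4, $\sum\gamma_l\le C$. Every $x$ between $y'$ and $b+l$ satisfies $w_l(x)\le2w_l(y)$, so
\[
l^{-1/2}|g(y')-g(b+l)|\le4\gamma_lw_l(y)^2 .
\]
Altogether,
\[
|e_l(y')|\le Cl^{-\kappa/2}\Big\{\big(\rho(y')+\delta_l+\gamma_lw_l(y)^2\big)H_l(y)+\E\Big[\int_0^\chi H_l(y-u)\dd u;\ \chi>\sqrt l\Big]\Big\}.
\]
Put $\rho_l=\int\bar\rho H_l$. By (\ref{rho}) and Lemma 4, $\sum\rho_l\le C$, and
\begin{equation}\label{two}
\|e_l\|\le Cl^{-\kappa/2}(\rho_l+\delta_l+\gamma_l),\qquad|e_l(y)|\le Cl^{-(1+\kappa)/2}(\rho(y)+\delta_l+\gamma_l).
\end{equation}
For $l\le k/2$ combine the first bound in (\ref{two}) with the first bound of Lemma 2. For $l>k/2$ combine the two second bounds. The modulus of (\ref{tele}) is then at most
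\[
Ck^{-1/2}\sum_{l\le k/2}\|e_l\|+Ck^{-(1+\kappa)/2}\Big(1+\sum_{l\le k}\delta_l\Big).
\]
By (\ref{chi}), $\sum_{l\le k}\delta_l\le\E[\chi\min(\chi^2,k)]\le C\sqrt k\,\Lambda(k)$. This proves (a).

It also proves (b) with $\epsilon(b)=C\sum_{l\ge1}\|e_l\|$, once we show that this series tends to $0$. Since $\sum l^{-1/2}\delta_l\le2\E\chi^2$, its tails are small uniformly in $b$, by (\ref{two}). So fix $l$. We have
\[
\bar e_l(b+y)\le C\,\E\int_0^\chi(1+|y-u-l|/\sqrt l)^{-2}\dd u ,
\]
and the right side is integrable in $y$ and free of $b$. For fixed $y$ the left side tends to $0$ as $b\to\infty$. Indeed, $f'$ is bounded, $\rho$ vanishes at infinity, and $B(\cdot)$ converges in $L^1$. By dominated convergence $\|e_l\|\to0$. $\Box$

\vskip0.5cm
{\bf 6.} We shall need Osipov's inequality \cite{Osipov} (see also \cite{Petrov}, Ch.~V). If $U_l$ are independent centered variables with $\sum\E U_l^2=d^2>0$, then
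\[
\sup_x\Big|\Prob\Big(\sum U_l\le xd\Big)-\Phi(x)\Big|\le C_0\,d^{-2}\sum\E\,[U_l^2\min(1,|U_l|/d)]
\]
with an absolute constant $C_0$.

\begin{proposition}
Assume {\rm(\ref{ass})}. For all sufficiently large $n$,
\[
\sup_x\Big|\Prob(K_n\le x)-\Phi\Big(\frac{x-A_n}{\sqrt{V_n}}\Big)\Big|\le C\Lambda(\log n).
\]
In particular, the distance is $O((\log n)^{-\delta/2})$ if $\E\xi^{2+\delta}<\infty$ with $0<\delta\le1$.
\end{proposition}
{\it Proof.} Let $t$ be large, and write $m=m(t)$, $v=v(t)$; both are comparable to $t$. Let $U$ be an independent variable with an admissible density. Lemma 2 gives
\[
|\Prob(Y_k\ge0)-\Prob(Y_k\ge U)|\le\Prob(|Y_k|\le|U|)\le Ck^{-1/2}.
\]
As $\{N\ge k\}=\{Y_k\ge0\}$, Proposition 1(a) with $b=0$ yields
\[
\Prob(N\ge k)=\Prob(R_k+U\le m)+O(\Lambda(k)).
\]
The variance $v_k=s(1)+\cdots+s(k)$ of $R_k$ is comparable to $k$, and $|B(l)-1|\le\chi+1$. By Osipov's inequality, (\ref{chi}) and $\E|U|<\infty$,
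\[
\Prob(N\ge k)=\Phi\big((m-k)/\sqrt{v_k}\big)+O(\Lambda(k)).
\]

Since $s$ has bounded variation, $v_k=v+O(1+|k-m|)$. Let $m/2\le k\le2m$ and $z=(m-k)/\sqrt v$. Replacing $v_k$ by $v$ changes the normal term by at most
\[
C|z|e^{-cz^2}\,(1+|k-m|)/m=O(t^{-1/2}).
\]
Thus $\Prob(N\ge k)=\Phi(z)+O(\Lambda(t))$ in this range. By monotonicity in $k$ the same holds for all $k$.

A shift of the argument by $j$ changes this normal distribution function by $O(|j|/\sqrt t)$. Hence (\ref{sand}) and $\E J\le2$ give
\begin{equation}\label{BE}
\sup_x|\Prob(K(t)\le x)-\Phi((x-m)/\sqrt v)|\le C\Lambda(t).
\end{equation}
Take $t=\log n$ and apply Lemmas 1 and 3. $\Box$

\vskip0.5cm
{\large Remarks.} The order $(\log n)^{-1/2}$ cannot be improved for any $\omega$. With probability bounded away from zero, $K_n$ takes one of $O(\sqrt{\log n})$ values, so its law has an atom of size at least $c/\sqrt{\log n}$.

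To compare with the customary constants, put $E_n=\sum_{j\le n}(1-W(j))/j$. The difference
\[
\frac{\sigma^2}{\mu^3}\sum_{j\le n}\frac1j-V_n=\frac1{\mu^3}\sum_{j\le n}\frac{(1-W(j))(\nu(1+W(j))-\mu^2)}j
\]
lies between $cE_n$ and $CE_n$. Under the assumptions of \cite{G} we have $E_n\le\E|\log X|<\infty$, so $A_n$ and $V_n$ may be replaced by $\mu^{-1}\log n$ and $\sigma^2\mu^{-3}\log n$. In general they may not. Suppose $\xi$ is bounded and $\Prob(X\le x)\sim1/\log\log(1/x)$ as $x\downarrow0$. Then $E_n/\log n$ has order $1/\log\log n$. This is also the order of the error with the variance $\sigma^2\mu^{-3}\log n$ used in \cite{GIM}, whereas $V_n$ gives $(\log n)^{-1/2}$.

\vskip0.5cm
{\bf 7.} For individual probabilities the arithmetic of $\xi$ matters. Exactly one of the following holds.

(N) $|\E e^{{\rm i}\theta\xi}|<1$ for all $\theta\neq0$.

(L) $\xi\in\alpha+h{\mathbb Z}$ almost surely, for some $\alpha$ and a maximal $h>0$.

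\noindent Case (N) includes every $\omega$ which is not purely atomic, and every $\omega$ with $\E|\log X|=\infty$. Case (L) includes laws which are nonlattice in the sense of renewal theory, namely those with $\alpha/h$ irrational.

\begin{proposition}
Assume {\rm(\ref{ass})}. In case {\rm(N)}, and in case {\rm(L)} with $\alpha\in h\mathbb Z$,
\[
\sup_{k\in\mathbb Z}\Big|\sqrt{V_n}\,\Prob(K_n=k)-\Phi'\Big(\frac{k-A_n}{\sqrt{V_n}}\Big)\Big|\to0,\qquad n\to\infty .
\]
In case {\rm(L)} with arbitrary $\alpha$, there is a bounded $h$-periodic function $\psi$ such that the same holds with the density multiplied by $\psi(\log n-k\alpha)$.
\end{proposition}
{\it Proof.} By Lemmas 1 and 3 it suffices to treat $K(t)$ as $t\to\infty$, with $m=m(t)$ and $v=v(t)$ in place of $A_n$ and $V_n$. Put $z_k=(k-m)/\sqrt v$ and $c_1=1/(2a(0))$, so that $m\ge2c_1t$. For $k\le c_1t$ the normal density is negligible, and Chebyshev's inequality gives
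\[
\Prob(K(t)=k)\le\Prob(\zeta^*_1+\cdots+\zeta^*_{k+1}>t)=O(1/t).
\]
From now on $k>c_1t$, hence $v\le Ck$. We write $o_r(1)$ for quantities which tend to $0$ as $r\to\infty$, uniformly in $k$ and $t$.

{\it The last $r$ occupied boxes.} For fixed $r\geq1$ let $u_r(x)=\Prob(K(x)=r)1_{\{x\ge0\}}$. If $Z_{k-r}\ge0$, the first $k-r$ marked boxes are the first $k-r$ occupied ones. Therefore
\[
\Prob(K(t)=k,\ Z_{k-r}\ge0)=\E u_r(Z_{k-r}).
\]
The event $N=i$ implies $0\le Z_i<\zeta^*_{i+1}$, so $\Prob(N=i)\le C/\sqrt{i+1}$ by Lemma 2. Using (\ref{sand}) and $j(k-j+1)\ge k$, we get
\[
\Prob(K(t)=k,\ Z_{k-r}<0)\le\sum_{j=r+1}^k\Prob(N=k-j)\Prob(J\ge j)\le\frac C{\sqrt k}\sum_{j>r}\sqrt j\,\Prob(J\ge j).
\]
Thus
\begin{equation}\label{red}
\sqrt v\,\Prob(K(t)=k)=\sqrt v\,\E u_r(Z_{k-r})+o_r(1).
\end{equation}

The function $u_r$ is a difference of two monotone functions with values in $[0,1]$, so its variation is at most $2$. Next, given $\zeta_1,\ldots,\zeta_{i+1}$, the map $Z_0\mapsto Z_i$ does not shorten distances. The starting points with $0\le Z_i<\zeta_{i+1}^*$ therefore have Lebesgue measure at most $\zeta^*_{i+1}$, and $\int_0^\infty\Prob(N(x)=i)\dd x\le\E\zeta^*$. By (\ref{sand}),
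\[
\int u_r\le(1+\E J)\,\E\zeta^* .
\]
Consequently $\|u_r\|\le C$ for all $r$.

{\it Case\/} (N). For $\|F\|<\infty$ put
\[
\Delta(F)=\limsup_{b\to\infty}\,\limsup_{t\to\infty}\,\sup_{k>c_1t/2}\Big|\sqrt v\,\E F(Y_k-b)-\Phi'(z_k)\int F\Big| .
\]
This is a seminorm, and $\Delta(F)\le C\|F\|$ by Lemma 2.

Let $f$ be admissible and $b$ fixed. The sums $R_k$ are asymptotically normal by Lindeberg's theorem, with variance $v_k\sim k\sigma^2/\mu^2$. Their characteristic functions are bounded by $Ce^{-ck\theta^2}$ on $[-\theta_0,\theta_0]$. Fourier inversion and dominated convergence give
\[
\sup_y\Big|\sqrt{v_k}\,\E f(y-R_k)-\Phi'\Big(\frac{y-k}{\sqrt{v_k}}\Big)\int f\Big|\to0 .
\]
Take $y=m-b$. We have $v_k/v\to1$ when $z_k$ is bounded, and both normal terms are uniformly small when $|z_k|$ is large. Proposition 1(b) now shows that $\Delta(f)=0$.

In case (N) every $\theta_0$ qualifies. Convolving a continuous, compactly supported $F$ with ever more concentrated rescalings of an admissible density, we approximate $F$ in the norm $\|\cdot\|$ by admissible functions. Hence $\Delta(F)=0$. Squeezing an indicator between two such functions gives $\Delta(1_{[0,d[})=0$ for every $d>0$.

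Let $\widetilde u_r=u_r\circ m^{-1}$ and $I_r=\int\widetilde u_r$, so that $I_r\le C$. Fix $d\in\,]0,1[$. Choose $b_0\geq 0$ so that, for $F=1_{[0,d[}$ and all $b\ge b_0$, the inner $\limsup$ in $\Delta(F)$ is at most $d^2$. The part of $\widetilde u_r$ on $[0,b_0]$ has norm at most
\[
C(1+b_0)\,\Prob\big(K(m^{-1}(b_0))\ge r\big),
\]
which tends to $0$ as $r\to\infty$. Divide $[b_0,\infty[$ into cells of length $d$, and bound $\widetilde u_r$ on each cell by its infimum and its supremum. The integrals of the two step functions differ by at most $2d$, and the suprema sum to at most $C/d$. For fixed $r$, all but finitely many cells contribute arbitrarily little, by Lemma 2. The other cells give a total error of at most $d^2\cdot C/d$. Since $d$ is arbitrary, (\ref{red}) yields
\[
\lim_{r\to\infty}\limsup_{t\to\infty}\sup_k|\sqrt v\,\Prob(K(t)=k)-I_r\Phi'(z_k)|=0 .
\]
Summing over $|z_k|\le1$ and comparing with (\ref{BE}) shows that $I_r\to1$. This settles case (N).

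{\it Case\/} (L). Now $\xi\ge c_2>0$, so $\Prob(\eta>x)\le\exp(-ce^x)$. Also $m=t/\mu+O(1)$ and $v=\sigma^2t/\mu^3+O(1)$. Put $i=k-r$ and $F_l(x)=\E u_r(x-S_l)$. Telescoping as in (\ref{tele}),
\[
\E u_r(Z_i)-F_i(t)=\sum_{l=0}^{i-1}\E\,d_l(Z_{i-1-l}),\qquad d_l(x)=\E\,[F_l(x-\zeta(x))-F_l(x-\xi_1)].
\]
Since $\zeta(x)=\xi_1$ unless $\eta_1>x$,
\[
|d_l(x)|\le\Prob(\eta>x)\,\Prob(K(x)\ge r)\,1_{\{x\ge c_2l\}} .
\]
By Lemma 2 and $(l+1)(i-l)\ge i$, the sum is at most $Ci^{-1/2}\sum_l\sqrt{l+1}\,\|d_l\|$ in modulus. The last series tends to $0$ as $r\to\infty$, by dominated convergence. So, for large $t$, we may replace $Z_{k-r}$ by $t-S_{k-r}$ in (\ref{red}).

Gnedenko's local theorem (\cite{Petrov}, Ch.~VII) states that
\[
\sigma\sqrt i\,\Prob(S_i=x)-h\,\Phi'\big((x-i\mu)/(\sigma\sqrt i)\big)\to0
\]
uniformly in $x\in i\alpha+h\mathbb Z$. Together with $\|u_r\|\le C$ this gives
\[
\lim_{r\to\infty}\limsup_{t\to\infty}\sup_k|\sqrt v\,\Prob(K(t)=k)-\psi_r(t-k\alpha)\Phi'(z_k)|=0,
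\]
where
\[
\psi_r(x)=\frac h\mu\sum_{j\in\mathbb Z}u_r(x+r\alpha+jh).
\]
For any $x$ and each large $k$ there is a $t\in x+k\alpha+h\mathbb Z$ with $|t-k\mu|\le h$, and then $z_k\to0$. Hence the bounded $h$-periodic functions $\psi_r$ form a Cauchy sequence in the uniform norm. Their limit is the required $\psi$. If $\alpha\in h\mathbb Z$, then $\psi(t-k\alpha)=\psi(t)$. Summing over $|z_k|\le1$ gives $\psi(t)\to1$, and so $\psi\equiv1$ by periodicity. $\Box$

\vskip0.5cm
The periodic factor cannot be omitted, even under all the assumptions of \cite{G}.

\vskip0.5cm
{\large Example.} Let $\xi$ take the values $\lambda$ and $\lambda\sqrt2$ with equal probabilities, where $\lambda\ge1$. Then $\xi$ is bounded and nonlattice, and (L) holds with $\alpha=\lambda$ and $h=\lambda(\sqrt2-1)$. Put $\theta=2\pi\alpha/h$, which is not a multiple of $2\pi$. For the first passage index $T$ of Section 2 we have $e^{{\rm i}\theta T}=e^{2\pi{\rm i}S_T/h}$. The law of the overshoot $S_T-t$ converges to the law with density $\Prob(\xi>x)/\mu$ (\cite{Feller}, Ch.~XI). Therefore
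\[
|\E e^{{\rm i}\theta T}|\to\frac{h\,|e^{{\rm i}\theta}-1|}{2\pi\mu}\,,
\]
a positive number which does not depend on $\lambda$. By the key renewal theorem,
\[
\E|K(t)-T|\le\sum_{j\geq1}\E\,\big|1_{\{S_{j-1}+\eta_j\le t\}}-1_{\{S_{j-1}\le t\}}\big|\to\frac{\E|\eta|}\mu\,,
\]
and this limit tends to $0$ as $\lambda\to\infty$. So for large $\lambda$ we have $\liminf_n|\E e^{{\rm i}\theta K_n}|>0$. If $\psi$ were constant, it would equal $1$ and $K_n$ would approach a discretised normal law in total variation, forcing $\E e^{{\rm i}\theta K_n}\to0$. Thus $K_n$ obeys the central limit theorem but not the ordinary local one. We do not know whether $\psi$ is nonconstant whenever $\alpha\notin h\mathbb Z$.

\end{document}
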